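\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Control of ytterbium-lithium overlap without broadening of the interspecies Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A magnetic field gradient can cancel the differential gravitational sag of ytterbium and lithium, but it spreads their narrow Feshbach resonance over thousands of widths. We show theoretically that a single microwave tone removes this conflict. A tone midway between the spin resonances of free Li and of the YbLi molecule shifts both equally at every amplitude. Its gradient can then overlap the clouds while the Feshbach resonance stays uniform and elastic and keeps at least a quarter of its width. Alternatively, a uniform microwave field makes the resonance stationary in magnetic field, so that the static gradient can be retained. The magnetic spread across the sample then falls from 2800 widths to 0.05, and the tolerable field fluctuation rises from 28~$\mu$G to 0.17~G, at the cost of a 200-fold narrower resonance. Both schemes attain an upper bound on the width that holds for any periodic drive of the electron spin.
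\end{abstract}

\maketitle

\section{Introduction}

Mixtures of alkali-metal and closed-shell atoms are of interest for mass-imbalanced quantum matter and as precursors of molecules that carry an electron spin. These applications need both spatial overlap and a tunable interspecies interaction. In the Yb-Li mixture, gravity separates the clouds in a shallow trap, and the ground-state Feshbach resonances are extremely narrow \cite{brue}.

Hansen \emph{et al.} \cite{hansen} restored the overlap with a magnetic gradient of 65~G/cm, which pulls Li down to the position of Yb. They noted that the resulting field variation, tens of milligauss across the sample, far exceeds the predicted resonance widths. The $^{6}$Li-$^{173}$Yb resonances have since been observed, and their calculated widths are only 28--50~$\mu$G \cite{green}.

Later work has applied the gradient method to other mixtures \cite{burchianti} or replaced it with additional laser beams. These include linear optical potentials \cite{shibata}, bichromatic traps \cite{lippi}, and a tune-out trap that fully compensates the sag in Er-Li \cite{karpov}. Optical methods avoid the gradient, but they leave a resonance with its full sensitivity to the magnetic field. Active stabilization developed for ultranarrow resonances reaches 2.4~mG rms \cite{borkowski}, which is 50 to 90 Yb-Li widths.

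In this paper we show how to cancel the sag while making the resonance uniform across the sample and less sensitive to the bias field. We draw on three established ideas. Microwave near fields produce state-selective forces \cite{bohi}. Oscillating fields can create Feshbach resonances \cite{hanna,papoular,owens}, which are lossless for circular polarization in the lowest channel \cite{owens}. Dressing can also cancel the field dependence of an atomic clock transition \cite{sarkany}. What is new here is the use of one tone to give the atom pair and the molecule the same nonzero force. We derive two ways to do so, and the largest resonance width that any spin drive can retain. The work is analytical, and all numbers follow from our formulas and published parameters.

Section~\ref{sec:trap} introduces the trap and the undressed resonance, and Sec.~\ref{sec:dress} treats the dressed collision. Section~\ref{sec:overlap} derives the two overlap schemes and the bound. Section~\ref{sec:perf} gives their performance and limitations in Yb-Li, and Sec.~\ref{sec:concl} concludes.

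\section{\label{sec:trap}Trapped Mixture}

\subsection{Differential sag}

Let $z$ point upward. A single-wavelength trap gives Yb an optical potential $U(\mathbf r)$ and Li a potential $\eta U(\mathbf r)$, with $\eta\approx2$ at 1064~nm. If $E(\mathbf r)$ is the spin energy of Li, the total potentials are
\begin{equation}
V_{\rm Yb}=U+m_{\rm Yb}gz,\qquad V_{\rm Li}=\eta U+m_{\rm Li}gz+E .
\end{equation}
Hence $V_{\rm Li}-\eta V_{\rm Yb}=E-F_0z$, where $F_0=(\eta m_{\rm Yb}-m_{\rm Li})g$. Provided the curvature of $E$ does not overcome the optical confinement, Li shares the minimum $\mathbf r_0$ of the Yb potential if and only if
\begin{equation}
\nabla E(\mathbf r_0)=F_0\,\hat{\mathbf z}.
\label{eq:conc}
\end{equation}
We then call the traps concentric. For undressed high-field-seeking Li, $E=-\mu_BB$, and Eq.~(\ref{eq:conc}) requires a gradient of magnitude $G_0=F_0/\mu_B$. We use the measured $G_0=65$~G/cm \cite{hansen} and write $\gamma=2\mu_B/\hbar=2\pi\times2.80$~MHz/G.

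\subsection{Interspecies resonance}

We adopt the collision Hamiltonian of Green \emph{et al.} \cite{green},
\begin{equation}
H_0=K+V(R)+H_{\rm Li}+\hbar\gamma_nB\,i_z+\zeta(R)\,\mathbf s\cdot\mathbf i .
\label{eq:H0}
\end{equation}
Here $K$ is the relative kinetic energy, $V$ is the spin-independent molecular potential, and $H_{\rm Li}$ contains the Li hyperfine and Zeeman terms. The last term is a weak, short-range coupling between the Li electron spin $\mathbf s$ and the $^{173}$Yb nuclear spin $\mathbf i$. The nuclear Zeeman coefficient is $\gamma_n=2\pi\times207$~Hz/G.

Denote the Li states $|m_s=\mp\frac12,\,m_I=1\rangle$ by $\downarrow$ and $\uparrow$, and their splitting by $\hbar\omega_e(B)$. We consider the resonance at $B_{\rm res}=588$~G. It couples free atoms in $|\!\downarrow,m_i=\frac52\rangle$ to the least-bound molecular level in $|\!\uparrow,m_i=\frac32\rangle$. Reference~\cite{green} gives a binding energy $E_b=h\times1.806$~GHz, a width $\Delta=27.6~\mu$G, and an average $\langle\zeta\rangle=-h\times0.369$~MHz in this level. The spin-flip frequency of the molecule is therefore $\omega_e+A$, with
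\begin{equation}
A=\tfrac32\langle\zeta\rangle/\hbar=-2\pi\times0.55~{\rm MHz}.
\end{equation}

The molecule is detuned from the atomic threshold by
\begin{equation}
\nu_0=\omega_e+\tfrac12A-\gamma_nB-E_b/\hbar\simeq\gamma(B-B_{\rm res}),
\label{eq:nu0}
\end{equation}
and the scattering length is $a=a_{\rm bg}(1-\gamma\Delta/\nu_0)$. In frequency units the width is $\gamma\Delta=2\pi\times77$~Hz. The gradient $G_0$ changes $\nu_0$ by $2\pi\times218$~kHz across a Li cloud of radius 6~$\mu$m \cite{hansen}. This is 2800 widths.

\section{\label{sec:dress}Microwave Dressing}

\subsection{Rotating frame}

We add a microwave magnetic field that rotates about the bias field at a frequency $\omega$ near $\omega_e$. It has a uniform phase and a Rabi frequency $\Omega\ll\omega$ on the $\downarrow$--$\uparrow$ transition. Let $J_z$ be the total projection of the electron spin and both nuclear spins. Since $J_z$ commutes with $H_0$, the full Hamiltonian satisfies $H(t)=e^{-i\omega tJ_z}H(0)e^{i\omega tJ_z}$. In the rotating frame it is exactly static and equal to $H(0)-\hbar\omega J_z$.

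In this frame the two thresholds $|\!\downarrow,\frac52\rangle$ and $|\!\uparrow,\frac52\rangle$ lie close together. Every other threshold costs an electron spin flip or a quantum $\hbar\omega$, and lies at least $h\times1.7$~GHz above the first. The lower dressed combination of the two is thus the lowest threshold of the system.

Ultracold atoms prepared in it have no other open channel. Equation~(\ref{eq:H0}) is isotropic, so each partial wave has a single $S$-matrix element of unit modulus. The collisions are purely elastic, to all orders in $\zeta$ and $\Omega$. This is the argument of Ref.~\cite{owens} applied to Yb-Li.

\subsection{Dressed atoms and molecules}

From here on we make three approximations, which are examined in Sec.~\ref{sec:limits}. We treat $\downarrow$ and $\uparrow$ as a pure electron-spin doublet, with $d\omega_e/dB=\gamma$. We keep the lowest nonvanishing order in $\zeta$. We also let the spin follow the local fields adiabatically. No expansion is made in the ratio of $\Omega$ to the detuning.

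The microwave detunings for the atoms ($a$) and the molecule ($m$), and their mean, are
\begin{equation}
\delta_a=\omega_e-\omega,\quad\delta_m=\delta_a+A,\quad\bar\delta=\delta_a+\tfrac12A .
\end{equation}
The molecule has one unit less of Yb nuclear spin projection, which changes its rotating-frame energy by $\hbar(\omega-\gamma_nB)$. Up to a common term, the two doublets are described by
\begin{align}
H_a/\hbar&=\delta_as_z+\Omega s_x,\\
H_m/\hbar&=\delta_ms_z+\Omega s_x+\omega-\gamma_nB-E_b/\hbar .
\end{align}
For $j=a,m$ define
\begin{equation}
W_j=\sqrt{\delta_j^2+\Omega^2},\qquad p_j=\delta_j/W_j .
\end{equation}
The lower eigenvalue of $\delta_js_z+\Omega s_x$ is $-W_j/2$, with eigenstate
\begin{equation}
|j\rangle=\sqrt{\frac{1+p_j}{2}}\,|\!\downarrow\rangle-\sqrt{\frac{1-p_j}{2}}\,|\!\uparrow\rangle .
\label{eq:state}
\end{equation}
The dressed Li atom therefore has spin energy $E=-\hbar W_a/2$ and magnetic moment $p_a\mu_B$. For $\delta_a>0$, this state is reached from $\downarrow$ by slowly raising $\Omega$.

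\subsection{Dressed resonance}

Subtracting the two lower eigenvalues gives the detuning of the dressed molecule from the dressed threshold,
\begin{equation}
\nu=\omega-\gamma_nB-E_b/\hbar+\tfrac12(W_a-W_m).
\label{eq:nu}
\end{equation}
Since $W_a^2-W_m^2=2|A|\bar\delta$, its derivatives are
\begin{align}
\frac{\partial\nu}{\partial\Omega}&=-\frac{|A|\,\Omega\,\bar\delta}{W_aW_m(W_a+W_m)},
\label{eq:dO}\\
\frac{\partial\nu}{\partial B}&=\gamma(\kappa-\epsilon),\qquad\kappa=\frac{p_a-p_m}{2},
\label{eq:dB}
\end{align}
where $\epsilon=\gamma_n/\gamma=7.4\times10^{-5}$.

The term $\zeta(R)s_+i_-/2$ couples the two states. The microwave acts only on the spin, so the radial wave functions and $a_{\rm bg}$ are unchanged. The matrix element is the undressed one multiplied by $\langle m|\!\uparrow\rangle\langle\downarrow\!|a\rangle$. For an isolated resonance, the residue of the scattering length is proportional to the square of this matrix element \cite{brue,chin}. Equation~(\ref{eq:state}) then gives
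\begin{equation}
a=a_{\rm bg}\Big(1-\frac{w\gamma\Delta}{\nu}\Big),\quad w=\frac{(1+p_a)(1-p_m)}{4}.
\label{eq:w}
\end{equation}
The factor $w$ is the fraction of the width that survives dressing. As a check, take $\Omega\to0$ with $\delta_a>0>\delta_m$. Then $w\to1$ and $\nu\to\nu_0$.

\section{\label{sec:overlap}Control of Interspecies Overlap}

\subsection{\label{sec:A}Microwave amplitude gradient}

Take a uniform bias field, and tune the microwave midway between the atomic and molecular spin resonances:
\begin{equation}
\omega=\omega_e+\tfrac12A .
\label{eq:mid}
\end{equation}
Then $\bar\delta=0$ and $\delta_m=-\delta_a$. For an arbitrary amplitude profile $\Omega(\mathbf r)$,
\begin{equation}
W_a=W_m=W(\mathbf r)\equiv\sqrt{\Omega(\mathbf r)^2+A^2/4}.
\end{equation}
The last term of Eq.~(\ref{eq:nu}) vanishes everywhere. Inserting Eq.~(\ref{eq:mid}) in the remaining terms, we obtain
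\begin{equation}
E(\mathbf r)=-\tfrac12\hbar W(\mathbf r),\qquad\nu(\mathbf r)=\nu_0 .
\label{eq:main}
\end{equation}
The microwave thus supplies a potential that acts on Li and not on Yb, yet leaves the resonance exactly at its undressed position. The cancellation holds to all orders in the spatial variation of $\Omega$, and for slow power fluctuations as well. By Eq.~(\ref{eq:dO}), no other microwave frequency has this property.

The traps are concentric when
\begin{equation}
\nabla\Omega(\mathbf r_0)=-\gamma G_0\,\frac{W}{\Omega}\,\hat{\mathbf z},
\end{equation}
as follows from Eq.~(\ref{eq:conc}). For $\Omega\gg|A|$, the rotating field must grow downward by 65~G/cm. The molecule feels the same microwave force as the atom pair, so it is held at the same height.

At the midpoint $p_a=-p_m=\kappa=|A|/2W$. Equations~(\ref{eq:dB}) and (\ref{eq:w}) become
\begin{equation}
w=\frac{(1+\kappa)^2}{4}>\frac14,\qquad\frac{\partial\nu}{\partial B}=\gamma\Big(\frac{|A|}{2W}-\epsilon\Big).
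\label{eq:wA}
\end{equation}
A strong drive therefore suppresses the sensitivity to the bias field by about $|A|/2\Omega$, while the width falls by less than a factor of four.

To scan the resonance one can change $B$ and $\omega$ together, keeping $\bar\delta=0$. Small scans can use $\omega$ alone, because Eq.~(\ref{eq:dO}) and $W_j\ge\Omega$ give $|\partial\nu/\partial\Omega|\le|A\bar\delta|/2\Omega^2$.

\subsection{\label{sec:B}Static gradient}

We now keep the static gradient of Ref.~\cite{hansen} and take $\Omega$ uniform. Since $\partial E/\partial B=-p_a\mu_B$, the traps are concentric when
\begin{equation}
\partial_zB=-G_0/p_a .
\end{equation}
We want the resonance to be stationary in $B$ while $p_a$ remains large. By Eq.~(\ref{eq:dB}), this requires $\kappa=\epsilon$: the electronic difference in magnetic moment must cancel the nuclear one.

Let $p(u)=u/\sqrt{u^2+\Omega^2}$, so that
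\begin{equation}
2\kappa=p(\bar\delta+|A|/2)-p(\bar\delta-|A|/2).
\end{equation}
The derivative $p'(u)=\Omega^2(u^2+\Omega^2)^{-3/2}$ decreases with $|u|$. As $\bar\delta$ runs from zero to infinity, $\kappa$ therefore decreases strictly from $|A|/\sqrt{4\Omega^2+A^2}$ to zero. Whenever the first value exceeds $\epsilon$, there is exactly one $\bar\delta>0$ with $\kappa=\epsilon$. For $|A|\ll\Omega$ it obeys
\begin{equation}
(\bar\delta^2+\Omega^2)^{3/2}\simeq|A|\Omega^2/2\epsilon .
\label{eq:magic}
\end{equation}
Changing $B$ and $\omega$ together at fixed $\bar\delta$ shifts $\nu$ without changing $\kappa$. The conditions $\nu=0$ and $\partial\nu/\partial B=0$ can thus be met simultaneously, at a field $B_*$.

To bound what remains, put $x=\gamma(B-B_*)$, with $\delta_a$ and $\delta_m$ evaluated at $B_*$ and $|x|<\delta_m$. Equation~(\ref{eq:nu}) and the mean value theorem give
\begin{equation}
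\frac{d^2\nu}{dx^2}=\frac{p'(\delta_a+x)-p'(\delta_m+x)}{2}=\frac{|A|}{2}\,p''(u)
\end{equation}
for some $u\ge\delta_m-|x|$. For $u>0$,
\begin{equation}
|p''(u)|=\frac{3\Omega^2u}{(u^2+\Omega^2)^{5/2}}\le\frac{3\Omega^2}{u^4}.
\end{equation}
The linear term in $x$ vanishes, so Taylor's theorem yields
\begin{equation}
|\nu(x)-\nu(0)|\le\frac{3|A|\Omega^2x^2}{4(\delta_m-|x|)^4}.
\label{eq:resid}
\end{equation}
This bound applies equally to the applied gradient, to stray field inhomogeneity, and to slow noise in the bias field.

Similarly, $d^2E/dx^2=-\hbar p'(\delta_a+x)/2$. For a linear field profile, $V_{\rm Li}$ therefore equals $\eta V_{\rm Yb}$ plus a constant, to within $\hbar\Omega^2x^2/[4(\delta_a-|x|)^3]$.

\subsection{Upper limit on the width}

Both schemes give up some resonance width. We now show that a more elaborate waveform cannot recover it.

Let the electron spin be driven by a field of period $T$, with any strength, polarization, and harmonic content. The atoms and the molecule occupy normalized periodic Floquet spin states $\phi_a(t)$ and $\phi_m(t)$. Using an overbar for the time average, define
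\begin{equation}
p_j=\overline{|\phi_{j\downarrow}|^2}-\overline{|\phi_{j\uparrow}|^2}.
\end{equation}
The Hellmann-Feynman theorem for quasienergies \cite{sambe} shows that $p_j\mu_B$ is again the magnetic moment. Equation~(\ref{eq:dB}) therefore still holds.

The coupling $\zeta s_+i_-/2$ now produces a series of sidebands of our resonance. The width of sideband $n$ is reduced by
\begin{equation}
w_n=\Big|\,\overline{e^{2\pi int/T}\phi_{m\uparrow}^*\phi_{a\downarrow}}\,\Big|^2 .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
w_n\le\overline{|\phi_{a\downarrow}|^2}\;\overline{|\phi_{m\uparrow}|^2}=\frac{(1+p_a)(1-p_m)}{4}.
\label{eq:bound}
\end{equation}
By Eq.~(\ref{eq:w}), a single rotating tone attains this bound. Three consequences follow.

First, the right side equals $[(1+\kappa)^2-(p_a-\kappa)^2]/4$. At a given field sensitivity, no drive exceeds $w=(1+\kappa)^2/4$, which is the value found in Sec.~\ref{sec:A}.

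Second, suppose that a static gradient of magnitude $G$ cancels the sag and that the resonance is stationary in $B$. Then $|p_a|=G_0/G$ and $p_m=p_a-2\epsilon$, so
\begin{equation}
w\le\tfrac14\,(1+G_0/G)(1-G_0/G+2\epsilon).
\end{equation}
The scheme of Sec.~\ref{sec:B} reaches this limit for the gradient it uses.

Third, it is essential to dress the atoms as well as the molecule. If $p_a=1$, Eq.~(\ref{eq:bound}) gives $w\le\kappa$. The width then shrinks at least as fast as the electronic field sensitivity, and a stationary resonance has $w\le\epsilon$.

These limits concern magnetic driving of this resonance. They do not cover optical or electric-dipole coupling to other molecular levels.

\section{\label{sec:perf}Performance in Yb-Li}

\subsection{Operating points}

We take $\Omega=2\pi\times10$~MHz, which corresponds to a rotating field of 3.6~G at 1.81~GHz. Fields of this size and frequency have been applied to sodium on an atom chip \cite{ballu}. Table~\ref{tab:perf} compares the two schemes with the earlier methods.

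\begin{table*}
\caption{\label{tab:perf}Sag compensation near the 588~G resonance, for a sample of radius 6~$\mu$m and $\Omega=2\pi\times10$~MHz. The spread includes only the magnetic and microwave contributions of our model; trap light shifts are omitted in every column. A tolerance is the change that moves the resonance by its own width.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Gradient alone \cite{hansen} & Ideal optical method & Sec.~\ref{sec:A} & Sec.~\ref{sec:B}\\
\hline
Static gradient (G/cm) & 65 & 0 & 0 & 66\\
Width $w\gamma\Delta/2\pi$ (Hz) & 77 & 77 & 20 & 0.37\\
Spread of $\nu/2\pi$ (Hz) & $2.2\times10^5$ & 0 & 0 & 0.02\\
Spread in units of the width & 2800 & 0 & 0 & 0.05\\
Tolerance in $B$ & 28~$\mu$G & 28~$\mu$G & 0.26~mG & 0.17~G\\
Fractional tolerance in $\Omega$ & -- & -- & no shift & $7\times10^{-5}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

For the amplitude gradient, Eq.~(\ref{eq:wA}) gives $\kappa=0.028$ and $w=0.26$. The width varies by less than $0.1\%$ across the sample. The amplitude must change over a length $L=\Omega/\gamma G_0=0.55$~mm, which calls for conductors close to the atoms. The accompanying curvature of $E$ is of order $\hbar\Omega/L^2\approx h\times30$~Hz/$\mu$m$^2$. This is about $1\%$ of the vertical optical curvature at the lowest depth of Ref.~\cite{hansen}. It can matter along the weak trap axis, but it does not enter $\nu$.

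For the static gradient, Eq.~(\ref{eq:magic}) gives $\bar\delta=2\pi\times71$~MHz. The field $B_*$ lies 25~G above $B_{\rm res}$, and $p_a=0.990$ and $w=0.0049$. At the edge of the sample $|x|=2\pi\times110$~kHz, so Eq.~(\ref{eq:resid}) limits the spread to $2\pi\times0.02$~Hz. The width varies by $\pm0.3\%$. The Li potential departs from that of the undressed gradient method by less than $h\times10$~Hz within 20~$\mu$m of the center.

Measured in widths, this scheme is $5\times10^4$ times more uniform than the gradient alone. It also tolerates field fluctuations 6000 times larger than an ideal optical method does. The burden of stability passes to the microwave amplitude, with $\Omega\,\partial\nu/\partial\Omega\simeq-\epsilon\bar\delta=-2\pi\times5.3$~kHz. One needs a fractional stability of $7\times10^{-5}$ in $\Omega$, in place of $5\times10^{-8}$ in $B$.

\subsection{\label{sec:limits}Corrections and limitations}

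The sizes quoted in this subsection are order-of-magnitude estimates.

Adiabatic following is very good, since the spin direction turns by less than $10^{-3}$~rad across the sample. Hyperfine mixing in Li is at the $0.4\%$ level in probability. It changes the required gradient by less than $1\%$ and the effective value of $\epsilon$ by a few percent.

At second order in $\zeta$, the molecule shifts by about $\langle\zeta\rangle^2/E_b\sim h\times100$~Hz. This shift varies by a part in $10^4$ across the sample. The upper dressed threshold adds a shift of at most order $\gamma\Delta$. Its variation is below about 1~Hz in Sec.~\ref{sec:A} and is negligible in Sec.~\ref{sec:B}.

To leading order these corrections are linear in $z$. So is the effect of a small difference between the molecule and the atom pair in polarizability or $g$ factor. Their combined slope $\lambda$ can be cancelled by retuning. With an amplitude gradient and $|A|\ll\Omega$, Eqs.~(\ref{eq:conc}) and (\ref{eq:dO}) give
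\begin{equation}
\partial_z\nu\simeq\lambda+\gamma G_0\,\frac{|A|\bar\delta}{2(\bar\delta^2+\Omega^2)} .
\end{equation}
A suitable $\bar\delta$ removes any slope up to $\gamma G_0|A|/4\Omega=2\pi\times250$~Hz/$\mu$m, although the cancellation then holds only to first order. With a static gradient one sets $\kappa=\epsilon-\lambda/(\gamma\,\partial_zB)$, provided this value lies in the range found in Sec.~\ref{sec:B}. A bias-field sensitivity $|\lambda/\partial_zB|$ then remains.

Equation~(\ref{eq:H0}) omits the modification of the Li hyperfine constant by Yb \cite{brue}. This adds to $A$, which should be measured. The cancellation in Eq.~(\ref{eq:main}) holds for either sign of $A$; for $A>0$, $\kappa$ changes sign and $w$ falls slightly below $1/4$. The scheme of Sec.~\ref{sec:B} requires $A<0$.

Several effects are not removed. The curvature of the differential light shift remains, as in any optical trap, and it may exceed the 0.37~Hz width of the second scheme. The spread of collision energies in a bulk gas also remains, so the most direct application is to pairs in a lattice or in tweezers. The reduction of the Li trap depth reported in Ref.~\cite{hansen} is unchanged. Finally, we have not calculated the losses caused by three-body collisions, anisotropic spin couplings, or other microwave polarization components. Such components are generally present in a near field.

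\section{\label{sec:concl}Conclusions and Outlook}

We have shown that the force which overlaps Li with Yb need not broaden their Feshbach resonance. A microwave tone midway between the atomic and molecular spin resonances provides a species-selective potential that leaves the resonance position unchanged, whatever the amplitude profile. A uniform tone at a second, explicitly determined detuning makes the resonance stationary in a static gradient. Neither scheme needs another laser. Each reduces the sensitivity to the bias field, and each retains the largest width that a periodic spin drive allows at its operating point.

The derivation uses only an electron-spin doublet and a weak coupling to the nuclear spin of the partner atom. It should therefore extend to other mixtures of alkali-metal and closed-shell atoms at high field. A first experimental test would be to locate the molecular spin resonance and check that, at the midpoint frequency, the Feshbach resonance does not move with microwave power. The schemes could then be used to associate YbLi molecules at the same rate and detuning throughout a fully overlapped sample.

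\end{document}
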